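\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Lem]{Fact}
\newtheorem{Facts}[Lem]{Facts}

\DeclareMathOperator{\odd}{odd}
\newcommand{\forc}{\Vdash}
\newcommand{\PD}{\mathrm{PD}_{\mathrm{e}}}
\newcommand{\Id}{\mathrm{Id}_{\mathrm{ne}}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{The pressing down game and one Cohen function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Kellner and Shelah: a measurable
  cardinal is equiconsistent with a normal ideal on $\aleph_2$ which is nowhere
  precipitous, although nonempty wins its pressing down game of length
  $\omega_1$ from every positive set. It is enough to Levy collapse the
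  measurable and then add one Cohen function. The ideal is defined explicitly.
\end{abstract}

\maketitle

A winning strategy for nonempty in the pressing down game does not make an
ideal precipitous, not even on a positive set. Kellner and Shelah~\cite{KS}
proved this, continuing their work with Pauna~\cite{KPS}, and we give a short
proof of their theorem. Section~\ref{sec:def} recalls the games.
Section~\ref{sec:results} reduces the theorem to three lemmas and discusses
earlier work. Two of the lemmas are standard; we prove them in
Sections~\ref{sec:lower} and~\ref{sec:collapse}. The new argument is in
Section~\ref{sec:ideal}, which does not depend on those two sections.

\section{Definitions}\label{sec:def}

Our conventions are these:
\begin{itemize}
  \item $\kappa$ is regular and uncountable. Ideals on $\kappa$ are proper and
    contain all bounded sets. Sets outside the ideal are called positive; in
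    particular they are unbounded.
  \item An ideal is normal if it is closed under diagonal unions
    $\nabla_{i<\kappa}A_i=\{\alpha:\,(\exists i<\alpha)\,\alpha\in A_i\}$.
    It is then ${<}\kappa$-complete.
  \item $f:\kappa\to\kappa$ is regressive if $f(\alpha)<\alpha$ for all
    $\alpha>0$.
  \item Stronger conditions are smaller.
  \item $\CC$ is the set of sequences of length ${<}\kappa$ of ordinals below
    $\kappa$, ordered by extension. We identify a $\CC$-generic filter with its
    union $c:\kappa\to\kappa$, a Cohen function. As $\CC$ is
    ${<}\kappa$-closed, it adds no new sequences of length ${<}\kappa$ of
    ground model elements, and $\kappa$ stays regular.
  \item A player wins a game if that player has a winning strategy in it.
\end{itemize}

Let $I$ be a normal ideal on $\kappa$. The players are called empty and
nonempty.

\begin{Def}
  In the pressing down game $\PD^\delta(I)$ of length $\delta$, empty opens
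  with a positive set $S_0$. At each stage $\xi<\delta$, empty plays a
  regressive function $f_\xi$ and nonempty answers with an ordinal $\nu_\xi$.
  The \emph{position} after $\xi$ stages is
  \[
    S_\xi=\{\alpha\in S_0:\,(\forall\eta<\xi)\ f_\eta(\alpha)=\nu_\eta\}.
  \]
  Nonempty wins the run if $S_\xi$ is positive for every $\xi<\delta$.
  We write $\PD(I)$ for $\PD^{\omega+1}(I)$.
\end{Def}

In~\cite{KS} nonempty answers with a positive homogeneous set instead of a
value. This makes no difference, since a smaller set does not restrict empty's
later moves. A winning strategy for $\PD^{\omega_1}(I)$ restricts to one for
$\PD(I)$.

\begin{Def}
  In the ideal game $\Id(I)$ the players alternately choose the terms of a
  decreasing $\omega$-sequence of positive sets, and nonempty begins. Empty
  wins the run if the intersection is $\emptyset$. The ideal $I$ is
  \emph{nowhere precipitous} if empty wins $\Id(I)$.
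\end{Def}

This is the definition used in~\cite{KS}. It is equivalent to saying that no
restriction of $I$ to a positive set is precipitous, see~\cite{GJM}
or~\cite[22.21]{Jech}.

\section{The results}\label{sec:results}

\begin{Thm}[{\cite[Theorem 2.5]{KS}}]\label{thm:main}
  The following statements are equiconsistent over ZFC:
  \begin{enumerate}
    \item There is a measurable cardinal.
    \item Nonempty wins $\PD^{\omega_1}(I)$ for some nowhere precipitous normal
      ideal $I$ on $\aleph_2$.
    \item Nonempty wins $\PD(I)$ for some nowhere precipitous normal ideal $I$
      on $\aleph_2$.
  \end{enumerate}
\end{Thm}

Clearly (2) implies (3). The step from (3) to the consistency of (1) is
classical:

\begin{Lem}\label{lem:lower}
  If nonempty wins $\PD(I)$ for a normal ideal $I$, then there is an inner
  model with a measurable cardinal.
\end{Lem}
(See Section~\ref{sec:lower}.)

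To get from (1) to (2), we first find some ideal on which nonempty wins,
without regard to precipitousness:

\begin{Lem}\label{lem:collapse}
  Let $\kappa$ be measurable, let $G$ be generic for the $\sigma$-closed Levy
  collapse of $\kappa$ to $\aleph_2$, and let $c$ be $\CC^{V[G]}$-generic over
  $V[G]$. In $V[G][c]$ we have $\kappa=\aleph_2$, and nonempty wins
  $\PD^{\omega_1}(J)$ for some normal ideal $J$ on $\kappa$.
\end{Lem}
(See Section~\ref{sec:collapse}.)

The main point is that in a Cohen extension any such ideal can be turned into a
nowhere precipitous one, with no further forcing:

\begin{Lem}\label{lem:main}
  Let $\kappa$ be regular and uncountable in a model $W$ of ZFC, let $c$ be
  $\CC^W$-generic over $W$, and let $\delta\leq\kappa$ be a limit ordinal.
  The following holds in $W[c]$: If nonempty wins $\PD^\delta(J)$ for a normal
  ideal $J$ on $\kappa$, then nonempty wins $\PD^\delta(I)$ for a nowhere
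  precipitous normal ideal $I$ on $\kappa$.
\end{Lem}
(See Section~\ref{sec:ideal}.)

Taking $W=V[G]$ and $\delta=\omega_1$, we see that (2) holds in $V[G][c]$. So
the three lemmas prove Theorem~\ref{thm:main}.

\subsection{Earlier work}

The proof in~\cite[Section 6]{KS} first produces, on a measurable $\kappa$, a
nowhere precipitous ideal whose dual filter is an intersection of normal
ultrafilters. It starts from a supercompact and GCH, builds empty's strategy
by an iteration of length $\kappa^+$ with bookkeeping along a tree, and
places this forcing at the end of a reverse Easton iteration. As reported there, a
construction of Gitik~\cite{Gitik} gives such an ideal from a measurable. In
either case one then has to carry both properties of the ideal through the Levy
collapse.

Here the forcing has two steps, and the ideal is defined directly on
$\aleph_2$. We need no GCH, no preparatory iteration, no bookkeeping, no
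iterated ultrapowers and no preservation theorem for non-precipitousness. The
intermediate result on a measurable is not used, but it follows from the same
construction (Corollary~\ref{cor:measures}).

Several ingredients are known. Lemma~\ref{lem:lower} goes back to Silver and
Solovay, see~\cite[p.~249]{KM} and~\cite[Theorem 2.5]{HSTW}; we follow the
argument of~\cite[Section 5]{KS}. Lemma~\ref{lem:collapse} combines Laver's
use of the Levy collapse (see~\cite{GJM}) with the usual absorption and master
condition arguments (see~\cite{Cummings}). The thinning in
Lemma~\ref{lem:empty} is a form of the classical proof that the ideal of
bounded sets is not precipitous~\cite[Chapter 22]{Jech}. Changing values of
Cohen functions is a familiar way to control a lifted ultrapower embedding;
see, e.g., Benhamou and Gitik~\cite{BG}. What we add is the use of such
one-point changes to define a normal copy of the Fubini product of $J$ with the
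bounded ideal, and the two strategies for this copy.

\section{Consistency strength}\label{sec:lower}

As in~\cite{KS}, we use the following consequence of the core model theory of
Dodd and Jensen~\cite{DJ}; see~\cite[35.6 and the remark after 35.14]{Jech},
or the discussion following~\cite[Theorem 2.5]{HSTW}.

\begin{Fact}\label{fact:core}
  Suppose that in a set generic extension of $V$ there is an elementary
  embedding of $V$ into a transitive class which moves some ordinal. Then there
  is an inner model with a measurable cardinal.
\end{Fact}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
  Fix a winning strategy. We force with the finite partial runs $p$ which open
  with $\kappa$ and follow the strategy, ordered by extension. Let $S(p)$ be
  the last position of $p$, and let $D$ be the filter on the subsets of
  $\kappa$ in $V$ generated by the sets $S(p)$ for $p$ in the generic. The
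  members of $D$ are unbounded, and by density every regressive function of $V$
  is constant on one of them. So $D$ is a nonprincipal $V$-ultrafilter. (To
  decide $A$, use the function with value $0$ below $3$, value $1$ on the rest
  of $A$, and value $2$ elsewhere.)

  Suppose that $p$ forces that $(\dot h_n)_{n<\omega}$ represents a descending
  sequence of ordinals in the ultrapower of $V$ by $D$. In $V$, choose
  functions $h_n$ and longer and longer runs $p>p_0>p_1>\cdots$ such that $p_n$
  forces $\dot h_n=h_n$ and $\dot h_{n+1}=h_{n+1}$, and $h_{n+1}<h_n$ holds
  everywhere on $S(p_n)$. The union of the $p_n$ follows the strategy, so there
  is an $\alpha\in\bigcap_n S(p_n)$. Then $h_0(\alpha)>h_1(\alpha)>\cdots$,
  which is impossible. So the ultrapower is wellfounded. Its embedding moves
  $\kappa$, and Fact~\ref{fact:core} applies.
\end{proof}

\section{Nonempty winning on $\aleph_2$}\label{sec:collapse}

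Let $j:V\to M$ be the ultrapower embedding by a normal ultrafilter on $\kappa$.
The Levy collapse $Q$ is the countable support product of the trees
$\alpha^{<\omega_1}$ for $\alpha<\kappa$. Let $Q'$ be the corresponding product
for $\kappa\leq\alpha<j(\kappa)$. Fix $G$ and $c$ as in
Lemma~\ref{lem:collapse}; in this section $\CC$ means $\CC^{V[G]}$.
The following is standard, see~\cite{Cummings}:

\begin{Facts}\label{facts:levy}
  \begin{enumerate}
    \item $Q$ is $\sigma$-closed and $\kappa$-cc, and $\kappa=\aleph_2$ in
      $V[G]$, hence also in $V[G][c]$.
    \item $M$ is closed under $\omega$-sequences, $j(Q)=Q\times Q'$, and $j$ is
      the identity on $Q$.
    \item $\CC$ is an element of $M[G]$ and has size $\kappa$ there. (Its
      members have names in $V_\kappa\subseteq M$.)
    \item Let $k:N\to N'$ be elementary, $K$ be $P$-generic over $N$, and $K'$
      be $k(P)$-generic over $N'$. If $k''K\subseteq K'$, then $k$ lifts to an
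      elementary embedding $N[K]\to N'[K']$.
  \end{enumerate}
\end{Facts}

\begin{Lem}\label{lem:lift}
  In $V[G][c]$ there is a $\sigma$-closed forcing $R$ which forces that $j$
  lifts to an elementary embedding with domain $V[G][c]$.
\end{Lem}

\begin{proof}
  Enumerate $\CC$ in $M[G]$ as $(s_i)_{i<\kappa}$. For $q\in Q'$, the
  coordinate $q(\kappa)$ is a countable sequence $(i_0,i_1,\dots)$ of ordinals
  below $\kappa$. Let $\pi(q)\in\CC$ be the concatenation
  $s_{i_0}{}^\frown s_{i_1}{}^\frown\cdots$. Then $\pi\in M[G]$ preserves order
  and unions of decreasing countable sequences. Also, every extension of
  $\pi(q)$ is $\pi(q')$ for some $q'\leq q$: append one term to $q(\kappa)$. In
  $V[G][c]$, the forcing
  \[
    R_0=\{q\in Q':\,\pi(q)\subseteq c\}
  \]
  is therefore $\sigma$-closed. Let $H$ be $R_0$-generic over $V[G][c]$.

  If $E\in V[G]$ is dense in $Q'$ and $q\in R_0$, then
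  $\{\pi(q'):\,q'\in E,\ q'\leq q\}$ is dense below $\pi(q)$, so it contains an
  initial segment of $c$. Thus $E\cap R_0$ is dense in $R_0$, and $H$ is
  $Q'$-generic over $V[G]$. So $j$ lifts to $V[G]\to M[G][H]$.

  By density $c=\bigcup\pi''H$, so $c\in M[G][H]$, and $c$ is a condition of
  $j(\CC)$. Let $R_1$ be $j(\CC)$ below $c$. Every $\omega$-sequence of
  ordinals in $V[G][c][H]$ lies in $V$ and hence in $M$. So $M[G][H]$ is closed
  under $\omega$-sequences in $V[G][c][H]$, and $R_1$ is $\sigma$-closed there.
  Since $j$ fixes every element of $\CC$, an $R_1$-generic lets us lift $j$ to
  $V[G][c]$. Set $R=R_0*\dot R_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
  Work in $V[G][c]$, write $j$ for the name of the lifted embedding, and set
  \[
    J=\{A\subseteq\kappa:\ \forc_R\kappa\notin j(A)\}.
  \]
  This is a normal ideal, because $j$ has critical point $\kappa$, and
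  $\kappa\in j(\nabla_i A_i)$ iff $\kappa\in j(A_i)$ for some $i<\kappa$.

  Along with the run, nonempty builds a decreasing sequence of conditions
  $r_\xi$ forcing $\kappa\in j(S_\xi)$; this keeps $S_\xi$ positive. There is
  such an $r_0$ since $S_0\notin J$. Given $f_\xi$, nonempty picks
  $r_{\xi+1}\leq r_\xi$ and $\nu_\xi<\kappa$ such that $r_{\xi+1}$ forces
  $j(f_\xi)(\kappa)=\nu_\xi$, and plays $\nu_\xi$. At a limit $\xi<\omega_1$
  any lower bound will do, since $j(S_\xi)=\bigcap_{\eta<\xi}j(S_\eta)$.
\end{proof}

\section{A nowhere precipitous ideal}\label{sec:ideal}

We now prove Lemma~\ref{lem:main}. Fix $W$, $c$, $\delta$ and $J$ as in its
statement, and work in $W[c]$. Names are $\CC^W$-names in $W$, and $\dot A[d]$
is the value of $\dot A$ under the generic $d$. Every subset of $\kappa$ has a
name which the empty condition forces to be a subset of $\kappa$; the letters
$\dot A,\dot B$ always denote such names. Choices of names are made using a
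fixed wellorder of a sufficiently large set of names.

\subsection{The ideal}

For a generic $d$ and $\alpha,\beta<\kappa$, let $d^\alpha_\beta$ be the
function which has value $\beta$ at $\alpha$ and agrees with $d$ elsewhere.
It is again generic over $W$, since exchanging the values $d(\alpha)$ and
$\beta$ at coordinate $\alpha$ is an automorphism of $\CC^W$. We ask which
values at $\alpha$ would have put $\alpha$ into a given set:

\begin{Def}
  $X_\alpha(\dot A)=\{\beta<\kappa:\,\alpha\in\dot A[c^\alpha_\beta]\}$, and
  \[
    T(\dot A)=\{\alpha<\kappa:\,X_\alpha(\dot A)\text{ is unbounded in }\kappa\}.
  \]
\end{Def}

\begin{Lem}\label{lem:sections}
  \begin{enumerate}
    \item $\alpha\in\dot A[c]$ iff $c(\alpha)\in X_\alpha(\dot A)$.
    \item If $\dot A[c]\subseteq\dot B[c]$, then
      $X_\alpha(\dot A)\subseteq X_\alpha(\dot B)$ for all large enough
      $\alpha<\kappa$. If the empty condition forces $\dot A\subseteq\dot B$,
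      this holds for all $\alpha$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  For (1), note that $c^\alpha_{c(\alpha)}=c$. For (2), some
  $c\restriction\gamma$ forces $\dot A\subseteq\dot B$, and $c^\alpha_\beta$
  extends $c\restriction\gamma$ whenever $\alpha\geq\gamma$.
\end{proof}

So, up to a bounded set, $T(\dot A)$ depends only on $\dot A[c]$, and we can
define:

\begin{Def}\label{def:I}
  $\dot A[c]\in I$ iff $T(\dot A)\in J$.
\end{Def}

\begin{Lem}\label{lem:normal}
  $I$ is a normal ideal.
\end{Lem}

\begin{proof}
  By Lemma~\ref{lem:sections}(2), $I$ is closed under subsets. For $A\in W$ we
  have $T(\check A)=A$, so $I$ is proper and contains the bounded sets. It is
  closed under finite unions, since
  $X_\alpha(\dot A\cup\dot B)=X_\alpha(\dot A)\cup X_\alpha(\dot B)$.

  Let $A_i\in I$ for $i<\kappa$. A name for this sequence gives a sequence
  $(\dot A_i)_{i<\kappa}\in W$ with $\dot A_i[c]=A_i$. Let $\dot A$ be a name
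  for $\nabla_i\dot A_i$. Then
  $X_\alpha(\dot A)=\bigcup_{i<\alpha}X_\alpha(\dot A_i)$. As $\kappa$ is
  regular, $T(\dot A)=\nabla_i T(\dot A_i)$, which is in $J$.
\end{proof}

\subsection{Empty wins the ideal game}

For $X\subseteq\kappa$, let $\odd(X)$ consist of those $\beta\in X$ for which
the order type of $X\cap\beta$ is odd, i.e., of the form $\lambda+2n+1$ with
$\lambda$ zero or a limit and $n<\omega$. If $X$ is unbounded, so is $\odd(X)$.
Moreover:
\begin{equation}\label{eq:odd}
  \text{If }Y_{n+1}\subseteq\odd(Y_n)\text{ for all }n<\omega,
  \text{ then }\bigcap_n Y_n=\emptyset.
\end{equation}
Indeed, if $\beta$ were in the intersection, then $\max(Y_n\cap\beta)$ would
exist and lie outside $\odd(Y_n)$, hence outside $Y_{n+1}$. So these maxima
would be strictly decreasing.

\begin{Lem}\label{lem:empty}
  $I$ is nowhere precipitous.
\end{Lem}

\begin{proof}
  We first show that for each $\dot A$ there is a name $\dot A^*$ with
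  \begin{equation}\label{eq:thin}
    X_\alpha(\dot A^*)=\odd(X_\alpha(\dot A))\quad\text{for all }\alpha<\kappa.
  \end{equation}
  For a generic $d$, write
  $X^d_\alpha=\{\beta:\,\alpha\in\dot A[d^\alpha_\beta]\}$. These sets are
  uniformly definable in $W[d]$ from $d$ and $\dot A$, so there is a name
  $\dot A^*$ such that for every generic $d$
  \[
    \dot A^*[d]=\{\alpha:\,d(\alpha)\in\odd(X^d_\alpha)\}.
  \]
  The set $X^d_\alpha$ does not depend on the value $d(\alpha)$. So for
  $d=c^\alpha_\beta$ it equals $X_\alpha(\dot A)$, and we get
  $\alpha\in\dot A^*[c^\alpha_\beta]$ iff $\beta\in\odd(X_\alpha(\dot A))$.
  This is~\eqref{eq:thin}. It follows that $T(\dot A^*)=T(\dot A)$ and, by
  Lemma~\ref{lem:sections}(1), that $\dot A^*[c]\subseteq\dot A[c]$.

  When nonempty plays $A_n$, empty picks a name $\dot A_n$ for it and answers
  with the positive subset $\dot A_n^*[c]$. Since
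  $A_{n+1}\subseteq\dot A_n^*[c]$, empty can choose the next name so that the
  empty condition forces $\dot A_{n+1}\subseteq\dot A_n^*$: intersect any name
  for $A_{n+1}$ with $\dot A_n^*$. Then for all $\alpha$ and $n$
  \[
    X_\alpha(\dot A_{n+1})\subseteq\odd(X_\alpha(\dot A_n)).
  \]
  Any $\alpha\in\bigcap_n A_n$ would satisfy
  $c(\alpha)\in\bigcap_n X_\alpha(\dot A_n)$, contradicting~\eqref{eq:odd}.
\end{proof}

\subsection{Nonempty wins the pressing down game}

\begin{Lem}\label{lem:nonempty}
  Nonempty wins $\PD^\delta(I)$.
\end{Lem}

\begin{proof}
  Fix a winning strategy $\sigma$ for nonempty in $\PD^\delta(J)$. Suppose
  empty opens with $\dot A[c]\notin I$. Then $T=T(\dot A)\setminus\{0\}$ is
  $J$-positive. For $\alpha\in T$, let $e_\alpha:\kappa\to X_\alpha(\dot A)$ be
  the increasing enumeration. Nonempty simulates several runs of
  $\PD^\delta(J)$, all following $\sigma$: a \emph{main run} which opens with
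  $T$, and for each $\alpha\in T$ a \emph{run $\alpha$} which opens with
  $\kappa\setminus\alpha$.

  At stage $\xi$, let $\dot f_\xi$ be a name for empty's move which the empty
  condition forces to be regressive. Nonempty proceeds as follows:
  \begin{itemize}
    \item In run $\alpha$, feed to $\sigma$ the function
      \[
        f^\alpha_\xi(\gamma)=
        \begin{cases}
          \dot f_\xi[c^\alpha_{e_\alpha(\gamma)}](\alpha)
            &\text{if }\gamma\geq\alpha,\\
          0 &\text{otherwise.}
        \end{cases}
      \]
      All its values are below $\alpha$, so it is regressive. Let
      $g_\xi(\alpha)$ be the answer of $\sigma$. The next position is not
      empty, so $g_\xi(\alpha)<\alpha$.
    \item Set $g_\xi(\alpha)=0$ for $\alpha\notin T$, and feed the regressive
      function $g_\xi$ to $\sigma$ in the main run. Let $\nu_\xi$ be the answer.
    \item Play $\nu_\xi$ in the real run.
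  \end{itemize}

  Fix $\xi<\delta$. The sequence $(\dot f_\eta,\nu_\eta)_{\eta<\xi}$ has length
  ${<}\kappa$, so it belongs to $W$. Hence there is a name $\dot B$ for
  \[
    \{\alpha\in\dot A:\,(\forall\eta<\xi)\ \dot f_\eta(\alpha)=\nu_\eta\},
  \]
  and $\dot B[c]$ is the position of the real run after $\xi$ stages. Take
  $\alpha$ in the position of the main run and $\gamma$ in the position of run
  $\alpha$, both after $\xi$ stages, and set $\beta=e_\alpha(\gamma)$. Then
  $\alpha\in\dot A[c^\alpha_\beta]$, and for all $\eta<\xi$
  \[
    \dot f_\eta[c^\alpha_\beta](\alpha)=f^\alpha_\eta(\gamma)
    =g_\eta(\alpha)=\nu_\eta .
  \]
  So $e_\alpha(\gamma)\in X_\alpha(\dot B)$. The position of run $\alpha$ is
  $J$-positive, hence unbounded, and so $X_\alpha(\dot B)$ is unbounded as
  well. Therefore $T(\dot B)$ contains the position of the main run, which is
  $J$-positive. This means $\dot B[c]\notin I$.
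\end{proof}

Lemmas~\ref{lem:normal}, \ref{lem:empty} and~\ref{lem:nonempty} prove
Lemma~\ref{lem:main}, and this completes the proof of Theorem~\ref{thm:main}.

For a maximal ideal $J$, the same argument gives the conclusion
of~\cite[Fact 6.1]{KS}:

\begin{Cor}\label{cor:measures}
  Suppose that $U$ is a normal ultrafilter on $\kappa$ in $W[c]$. Then in
  $W[c]$ there is a nowhere precipitous normal ideal $I$ such that each
  $I$-positive set belongs to a normal ultrafilter disjoint from $I$.
\end{Cor}

\begin{proof}
  Let $J$ be the dual of $U$, and let $I$ be as in Definition~\ref{def:I}.
  Given $\dot A[c]\notin I$, define $T$ and $e_\alpha$ as in the last proof,
  and put $\dot B[c]$ into $U'$ iff
  \[
    \{\alpha\in T:\,e_\alpha^{-1}(X_\alpha(\dot B))\in U\}\in U.
  \]
  This is well defined by Lemma~\ref{lem:sections}(2). Since $X_\alpha$
  respects complements and intersections, $U'$ is an ultrafilter. It contains
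  $\dot A[c]$ and is disjoint from $I$. If $\dot f$ is forced to be regressive,
  then for each $\alpha\in T$ the map
  $\gamma\mapsto\dot f[c^\alpha_{e_\alpha(\gamma)}](\alpha)$ has a constant
  value $g(\alpha)<\alpha$ on a set in $U$. In turn, $g$ is constant on a set
  in $U$. So $\dot f[c]$ is constant on a set in $U'$, and $U'$ is normal.
\end{proof}

The hypothesis of the corollary is consistent relative to a measurable: under
GCH, the reverse Easton iteration adding a Cohen function to each inaccessible
${\leq}\kappa$ keeps $\kappa$ measurable, see~\cite{Cummings}.

\end{document}
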